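\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[text={6.5in,8.4in}, top=1.3in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Short proofs for the minimum density of monotone subwords}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(s,k)$ be the least asymptotic density of monotone $k$-subwords in words over $s$ ordered
letters. Yuster found $f(2,k)$ and $f(3,3)$ by exchange arguments, estimated $f(s,3)$ for $s=4,5,6$
by large semidefinite programs, and showed that $f(s,k)$ exceeds its counterpart for permutations
by $\Theta(\frac1s)$. We give short counting proofs of all these results. For $k=3$, a single
identity of Goodman type replaces both the exchange arguments and the semidefinite programs.
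It leads to the exact value of $f(s,3)$ for every $s$, confirming Yuster's conjecture.
\end{abstract}

\section{Introduction}

An {\em $n$-word} over $\Sigma_s=\{0,\ldots,s-1\}$ is a sequence $w=w_1\cdots w_n$ of {\em letters}
from $\Sigma_s$. Each set of $k$ positions defines a {\em $k$-subword}, which is {\em monotone} if its
letters, read from left to right, never increase or never decrease. Write $m(k,w)$ for the number
of monotone $k$-subwords, and put
$$
f(s,k)=\lim_{n\to\infty}\ \min_{w\in(\Sigma_s)^n}\frac{m(k,w)}{\binom nk}\;.
$$
Define $g(k)$ in the same way, with the minimum over permutations of $[n]$. Both limits exist
because, by averaging, the minima do not decrease with $n$.

The theorem of Erd\H{o}s and Szekeres \cite{ES} says that any $(k-1)^2+1$ distinct numbers in a
sequence include a monotone subsequence of length $k$. By averaging, it gives $g(k)>0$.
Myers \cite{Myers} conjectured that $g(k)=(k-1)^{-(k-1)}$, and derived the case $k=3$ from Goodman's
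count of monochromatic triangles \cite{Goodman}. Balogh, Hu, Lidick\'y, Pikhurko, Udvari and
Volec \cite{BHL} settled $k=4$ using Razborov's flag algebras \cite{Razborov}. For related questions on
maximizing the number of patterns in words, see Burstein, H\"ast\"o and Mansour \cite{BHM}.
The function $f(s,k)$ was studied by Yuster \cite{Yuster}, who proved four theorems about it.
We reprove all four, using no result of \cite{Yuster}.

The first concerns two letters. The proof in \cite{Yuster} identifies an extremal word through a
series of local changes. Ours is one double count.

\begin{theorem}\label{t:binary}
For $n\ge k\ge2$, the minimum of $m(k,w)$ over $w\in(\Sigma_2)^n$ is
$\frac n2\left[\binom{\lfloor n/2\rfloor}{k-1}+\binom{\lceil n/2\rceil-1}{k-1}\right]$, and
the alternating word attains it. Hence $f(2,k)=k/2^{k-1}$.
\end{theorem}

The next two theorems of \cite{Yuster} concern $k=3$. One states that $f(3,3)=2-\sqrt2$, and is again
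proved by local changes. The other bounds $f(s,3)$ from above for $4\le s\le7$, and from below, to
within $10^{-3}$, for $s=4,5,6$. These lower bounds rest on semidefinite programs with hundreds of
thousands of variables. The upper bounds come from the following construction of Yuster, which we
reproduce up to a bounded number of letters.

Let $r=\lfloor s/2\rfloor$, let $a_1<\cdots<a_r$ be the $r$ largest letters, and let
$\bar a_i=s-1-a_i$. For odd $s$ one letter remains, the {\em central} letter $c=(s-1)/2$.
A {\em folded word} consists of
\begin{equation}\label{e:folded}
c^{\,\ell_0}\,(a_1\bar a_1)^{\ell_1}\,(a_2\bar a_2)^{\ell_2}\cdots(a_r\bar a_r)^{\ell_r}
\end{equation}
followed by its reverse, where $\ell_0=0$ if $s$ is even. Yuster conjectured that folded words are
asymptotically optimal for every $s$. It turns out to be simpler to prove this conjecture than
to treat the small alphabets separately. Call $t=(t_0,\ldots,t_r)$ a {\em chain} if
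$0\le t_0\le\cdots\le t_r=1$, and let
$$
C(t)=\sum_{i=1}^r(t_i-t_{i-1})^2(2t_{i-1}+t_i)\;.
$$

\begin{theorem}\label{t:triples}
For every $s\ge2$,
$$
f(s,3)=\tfrac14+\min_t\left(C(t)+\tfrac34(2t_0-1)^2\right),
$$
where $t$ ranges over the chains with $t_0=\frac12$ if $s$ is even, and with $t_0\ge\frac12$ if $s$ is odd.
This density is attained in the limit by folded words.
\end{theorem}

Finding the minimum amounts to solving one equation in one unknown, and gives the following values.
They contain both of Yuster's theorems on triples.

\begin{corollary}\label{c:values}
$f(3,3)=2-\sqrt2$ and $f(4,3)=\frac{37-7\sqrt7}{36}=0.5133\ldots$\,. Moreover,
$f(5,3)=0.4610\ldots$, $f(6,3)=0.4288\ldots$ and $f(7,3)=0.4033\ldots$\,.
\end{corollary}

The fourth theorem of \cite{Yuster} compares words with permutations. We keep Yuster's idea of breaking
ties at random, and replace the partition and selection argument that accompanies it by one
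application of the Cauchy--Schwarz inequality.

\begin{theorem}\label{t:gap}
For all $k\ge3$ and $s\ge2$,
$$
\frac{g(k-1)^2}{4s}\ \le\ f(s,k)-g(k)\ \le\ \frac1s\binom k2\;.
$$
Thus $f(s,k)-g(k)=\Theta(\frac1s)$ for fixed $k$.
\end{theorem}

In particular, $f(s,k)=(k-1)^{-(k-1)}+\Theta(\frac1s)$ whenever the conjecture of Myers holds, as it does for $k=3,4$.

Section \ref{s:binary} proves Theorem \ref{t:binary}, Section \ref{s:triples} proves
Theorem \ref{t:triples} and Corollary \ref{c:values}, and Section \ref{s:gap} proves Theorem \ref{t:gap}.
The three sections are independent. In the proofs, $s$ and $k$ are fixed and $n\to\infty$.

\section{Two letters}\label{s:binary}

\begin{proof}[Proof of Theorem \ref{t:binary}]
For a position $j$, let $d_j$ be the number of $0$'s before $j$ plus the number of $1$'s after $j$.
The other $n-1-d_j$ positions different from $j$ hold the $1$'s before $j$ and the $0$'s after $j$.
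Position $j$, together with $k-1$ positions from just one of these two groups, forms a subword
$0\cdots0\,w_j\,1\cdots1$ or $1\cdots1\,w_j\,0\cdots0$, which is monotone. Every monotone $k$-subword
arises in this way exactly twice. If it is constant, $j$ is its first or its last position. Otherwise,
$j$ is one of its two positions next to the change of letter. Therefore
$$
2\,m(k,w)=\sum_{j=1}^n\left[\binom{d_j}{k-1}+\binom{n-1-d_j}{k-1}\right].
$$
By convexity, each summand is smallest when $d_j=\lfloor n/2\rfloor$. The word $0101\cdots$ has
$d_j=\lfloor j/2\rfloor+(\lfloor n/2\rfloor-\lfloor j/2\rfloor)=\lfloor n/2\rfloor$ for every $j$.
This gives the minimum, and dividing by $\binom nk$ gives the limit.
\end{proof}

\section{Triples over every alphabet}\label{s:triples}

We first bound $m(3,w)$ in terms of the letter frequencies alone, and observe that folded words meet
the bound. We then show that it is best to make the frequencies symmetric.

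\subsection{The lower bound and the construction}

Let $p_a$ be the proportion of positions of $w$ that hold the letter $a$. Associate with $w$ the two chains
$$
t_i=1-\sum_{h>i}p_{a_h}\;,\qquad t'_i=1-\sum_{h>i}p_{\bar a_h}\qquad(0\le i\le r)\;.
$$
Note that $t_0+t'_0-1$ equals $p_c$ for odd $s$, and equals $0$ for even $s$.

\begin{lemma}\label{l:count}
Every $n$-word $w$ over $\Sigma_s$ satisfies
$$
\frac{m(3,w)}{\binom n3}\ \ge\ \frac14+\frac{C(t)+C(t')}2+\frac34(t_0+t'_0-1)^2-O(1/n)\;.
$$
For folded words, the two sides differ by $O(1/n)$.
\end{lemma}

\begin{proof}
As in Goodman's argument \cite{Goodman,Myers}, we expand the sum of the squares of signed degrees.
The new point is the sign given to a tie. Let $\eta_a=\sgn(a-\frac{s-1}2)$, and define
$$
\kappa(a,b)=\begin{cases}\sgn(b-a)&\text{if }b\ne a,\\ \eta_a&\text{if }b=a,\end{cases}
\qquad e_{ji}=\sgn(i-j)\,\kappa(w_j,w_i)\;,\qquad D_j=\sum_{i=1}^n e_{ji}\;.
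$$
For a triple $T=\{i,j,l\}$ of positions, let $\tau(T)=e_{ij}e_{il}+e_{ji}e_{jl}+e_{li}e_{lj}$. Then
$$
\sum_jD_j^2=2\sum_T\tau(T)+O(n^2)\;.
$$
For $a\neq b$ put $\lambda_{ab}=1+\eta_a\sgn(b-a)\ge0$. The values of $\tau$ are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c}
subword on $T$ & $\tau(T)$ & $4\cdot\mathbf 1[T\text{ is monotone}]-\tau(T)$\\ \hline
three distinct letters, monotone & $3$ & $1$\\
three distinct letters, not monotone & $-1$ & $1$\\
$aab$ or $baa$ & $1$ & $3$\\
$aba$ & $2\eta_a\sgn(b-a)-1$ & $3-2\lambda_{ab}$\\
$aaa$ & $\eta_a^2$ & $4-\eta_a^2$
\end{tabular}
\end{center}
The triples with exactly two copies of $a$ have density $3p_a^2(1-p_a)+O(1/n)$, and those with three
have density $p_a^3+O(1/n)$. So if $N_{ab}$ counts the subwords $aba$, summing the last column over $T$ gives
\begin{equation}\label{e:identity}
\frac{4\,m(3,w)}{\binom n3}=1+\sum_a\left(6p_a^2-(3+\eta_a^2)p_a^3\right)
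+\frac{\frac12\sum_jD_j^2-2\sum_{a\ne b}\lambda_{ab}N_{ab}}{\binom n3}+O(1/n)\;.
\end{equation}
We now use two inequalities:
\begin{equation}\label{e:two}
D_j^2\ge0\;,\qquad N_{ab}\le p_bn\cdot\left(\frac{p_an}2\right)^2.
\end{equation}
The second holds because each $b$ splits the $a$'s into those on its left and those on its right.
After substituting \eqref{e:two} in \eqref{e:identity}, the letter $a$ contributes
$$
6p_a^2-(3+\eta_a^2)p_a^3-3p_a^2\sum_{b\ne a}\lambda_{ab}\,p_b\;.
$$
For $a=c$ we have $\eta_a=0$ and all $\lambda_{ab}=1$, so the contribution is $3p_c^2$. For $a=a_i$ we have
$p_a=t_i-t_{i-1}$, while $\lambda_{ab}$ is $2$ for $b>a$ and $0$ for $b<a$. The contribution is then
$$
6p_a^2-4p_a^3-6p_a^2(1-t_i)=2(t_i-t_{i-1})^2(2t_{i-1}+t_i)\;.
$$
The same holds for $\bar a_i$ with $t'$ in place of $t$. Summing over the letters proves the inequality.

Now let $w$ be folded. Number the blocks in \eqref{e:folded}, and their mirror images, by $0,\ldots,r$, and let
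$j$ lie in a block numbered $i$. For $h<i$, the two blocks numbered $h$ lie on opposite sides of $j$, so
they cancel in $D_j$. The blocks numbered $h\ge\max(i,1)$ consist of adjacent pairs $\{a_h,\bar a_h\}$
with $\kappa(w_j,a_h)=1$ and $\kappa(w_j,\bar a_h)=-1$, so each pair not containing $j$ cancels.
If $i=0$, the central letters contribute $\kappa(c,c)=0$. Hence $|D_j|\le1$.
Also, $\lambda_{ab}\ne0$ only if the blocks containing $b$ have a larger number than those containing $a$.
In that case every $b$ has exactly half of the $a$'s on each side, and the bound on $N_{ab}$ is an equality.
Thus \eqref{e:two} loses only $O(1/n)$ in \eqref{e:identity}.
\end{proof}

\subsection{Symmetric frequencies are optimal}

For $x\in[0,1]$, let $V(x)$ be the minimum of $C(t)$ over the chains with $t_0=x$. This function is
continuous, as one sees by mapping the chains that start at $0$ affinely onto those that start at $x$.

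\begin{lemma}\label{l:sym}
If $\frac12\le y\le1$ and $0\le z\le1-y$, then $V(y+z)+V(y-z)\ge2V(y)$.
\end{lemma}

For $s=3$ nothing more is needed than $V(x)=1-3x^2+2x^3$, since the difference between the two sides is
then $6(2y-1)z^2$. In general, we find $V$ from the AM--GM inequality.

\begin{proof}
Given $\rho_1\ge1$, define $\rho_2,\ldots,\rho_r$ by
\begin{equation}\label{e:rho}
2(\rho_{i+1}-1)=1-\rho_i^{-2}\;.
\end{equation}
Each $\rho_i$ is a continuous increasing function of $\rho_1$, equal to $1$ when $\rho_1=1$. So for
$x\in(0,1)$ there is a unique $\rho_1>1$ with $x\rho_1\cdots\rho_r=1$, and the resulting
$\rho_i=\rho_i(x)$ are continuous and decreasing in $x$.

For any chain $t$, the AM--GM inequality gives $3t_{i-1}^2t_i\le2\rho_it_{i-1}^3+\rho_i^{-2}t_i^3$, and so
$$
(t_i-t_{i-1})^2(2t_{i-1}+t_i)=2t_{i-1}^3+t_i^3-3t_{i-1}^2t_i\ \ge\ (1-\rho_i^{-2})\,t_i^3-2(\rho_i-1)\,t_{i-1}^3\;,
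$$
with equality if $t_i=\rho_it_{i-1}$. By \eqref{e:rho} the sum over $i$ telescopes:
\begin{equation}\label{e:tel}
C(t)\ \ge\ 1-\rho_r^{-2}-2(\rho_1-1)\,t_0^3\;.
\end{equation}
Equality holds for the chain $t_i=x\rho_1\cdots\rho_i$, which therefore attains $V(x)$.
It follows that $V(x')-V(x)\ge-2(\rho_1(x)-1)(x'^3-x^3)$ for all $x,x'\in(0,1)$.
Exchanging $x$ and $x'$ gives a matching upper bound as $x'\to x$. Hence $V$ is differentiable on $(0,1)$, and in terms of
the optimal chain,
\begin{equation}\label{e:der}
V'(x)=-6x^2(\rho_1-1)=-6x(t_1-t_0)=-6x(1-x)\,\theta(x)\;,\qquad\text{where }\ \theta(x)=\frac{t_1-t_0}{t_r-t_0}\;.
\end{equation}
By \eqref{e:rho}, consecutive steps of this chain have ratio
$$
\frac{t_{i+1}-t_i}{t_i-t_{i-1}}=\frac{\rho_i(\rho_{i+1}-1)}{\rho_i-1}=\frac12\left(1+\frac1{\rho_i}\right),
$$
which increases with $x$. So $\theta(x)$, the share of the first step in the total, is non-increasing in $x$.
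For $y\ge\frac12$ and $0<z<1-y$, both positive factors $x(1-x)$ and $\theta(x)$ in \eqref{e:der} are thus
no larger at $x=y+z$ than at $x=y-z$. Hence $V'(y+z)\ge V'(y-z)$, and
$V(y+z)+V(y-z)$ is non-decreasing in $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:triples}]
Given $w$, put $y=(t_0+t'_0)/2$. Then $y\ge\frac12$, with equality if $s$ is even. By Lemmas \ref{l:count} and \ref{l:sym},
$$
\frac{m(3,w)}{\binom n3}\ \ge\ \tfrac14+V(y)+\tfrac34(2y-1)^2-O(1/n)\;,
$$
which is the lower bound. Conversely, let $t$ be a chain allowed in the theorem. Take the folded word with
$\ell_0=\lfloor(t_0-\frac12)n\rfloor$ and $\ell_i=\lfloor(t_i-t_{i-1})n/2\rfloor$ for $i\ge1$.
It has length $n-O(1)$, and both of its chains are $t+O(1/n)$. By Lemma \ref{l:count}, its density of
monotone triples tends to $\frac14+C(t)+\frac34(2t_0-1)^2$.
\end{proof}

\subsection{The values for $s=3,4,5,6,7$}

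\begin{proof}[Proof of Corollary \ref{c:values}]
We evaluate the minimum in Theorem \ref{t:triples} for every $s$. By \eqref{e:rho} and \eqref{e:tel}, the optimal
chain with a given $t_0\in(0,1)$ satisfies
\begin{equation}\label{e:rec}
t_{i+1}=\frac{3t_i^2-t_{i-1}^2}{2t_i}\quad(1\le i<r)\;,\qquad V(t_0)=1-t_{r-1}^2-2t_0^2(t_1-t_0)\;.
\end{equation}
For odd $s$, the derivative of $V(x)+\frac34(2x-1)^2$ is $3(2x-1)-6x(t_1-t_0)$, by \eqref{e:der}. It is negative
at $x=\frac12$ and positive near $x=1$, so it vanishes at the minimum. Thus, for some $u\in[0,1]$,
\begin{align*}
s\text{ even:}\quad&t_0=\frac12\,,&&t_1=\frac{1+u}2\,,&&f(s,3)=\frac54-t_{r-1}^2-\frac u4\,;\\
s\text{ odd:}\quad&t_0=\frac{1+u}2\,,&&t_1=t_0+\frac u{1+u}\,,&&f(s,3)=\frac54-t_{r-1}^2-\frac u2+\frac{u^2}4\,.
\end{align*}
Use these initial values and the recurrence in \eqref{e:rec} to regard each $t_i$ as a function of $u\in[0,1]$.
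In both cases $t_0$ is non-decreasing and $\rho_1=t_1/t_0$ is increasing, so $t_1,\ldots,t_r$ are increasing.
Hence the equation $t_r=1$ determines $u$. The expressions for $f(s,3)$ are decreasing in $u$, so an
interval containing $u$ yields an interval containing $f(s,3)$.

For $s=3$ the equation is $u^2+2u=1$, so $u=\sqrt2-1$, $t_0^2=\frac12$ and $f(3,3)=2-\sqrt2$.
For $s=4$ it is $3t_1^2-2t_1=\frac14$, so $t_1=\frac{2+\sqrt7}6$, $u=\frac{\sqrt7-1}3$ and
$f(4,3)=\frac{37-7\sqrt7}{36}$. For $s=5,6,7$, at most two steps of the recurrence show that
$t_r-1$ changes sign on the intervals in Table \ref{table:values}, and give the digits listed there.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{c||c|c|c}
$s$ & interval containing $u$ & $t_{r-1}$ & $f(s,3)$\\ \hline
$5$ & $(0.249543,\ 0.249544)$ & $0.8244\ldots$ & $0.4610\ldots$\\
$6$ & $(0.378373,\ 0.378374)$ & $0.8524\ldots$ & $0.4288\ldots$\\
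$7$ & $(0.177595,\ 0.177596)$ & $0.8750\ldots$ & $0.4033\ldots$
\end{tabular}
\caption{The root of $t_r=1$ and the resulting value of $f(s,3)$.}
\label{table:values}
\end{table}

\section{Words versus permutations}\label{s:gap}

\begin{proof}[Proof of Theorem \ref{t:gap}]
Let $w$ be an $n$-word over $\Sigma_s$. Choose $\pi$ uniformly among the permutations of $[n]$ for which
$w_i<w_j$ implies $\pi(i)<\pi(j)$. A set of positions that is monotone in $\pi$ is also monotone in $w$.
In particular,
$$
M:=m(k-1,w)\ \ge\ (g(k-1)-o(1))\binom n{k-1}\;.
$$
Let $Z$ be the number of monotone $k$-subwords of $w$ whose first two letters are equal. Each of them is
monotone in $\pi$ with probability at most $\frac12$: exchanging the values of $\pi$ at its first two
positions preserves the distribution of $\pi$ and, as $k\ge3$, destroys monotonicity. Taking expectations,
\begin{equation}\label{e:ties}
m(k,w)\ \ge\ (g(k)-o(1))\binom nk+\frac Z2\;.
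\end{equation}
To bound $Z$, classify the $M$ monotone $(k-1)$-subwords of $w$ by their first {\em letter} and their last
$k-2$ {\em positions}. There are at most $s\binom n{k-2}$ classes. The union of two members of one class
is a subword counted by $Z$, and it determines the pair. By the Cauchy--Schwarz inequality,
$$
Z\ \ge\ \frac{M^2}{2s\binom n{k-2}}-\frac M2\ \ge\ \left(\frac k{k-1}\cdot\frac{g(k-1)^2}{2s}-o(1)\right)\binom nk\;.
$$
Together with \eqref{e:ties}, this proves the lower bound.

The argument for the upper bound is Yuster's \cite{Yuster}. Let $s$ divide $n$, let $\pi$ be a permutation of $[n]$
minimizing $m(k,\pi)$, and put $w_i=\lceil s\pi(i)/n\rceil-1$. A set of $k$ positions that is monotone in $w$ but
not in $\pi$ contains a repeated letter. Two random distinct positions hold the same letter with probability at most
$\frac1s$, so such sets have density at most $\frac1s\binom k2$.
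\end{proof}

\begin{thebibliography}{9}

\bibitem{BHL}
J.~Balogh, P.~Hu, B.~Lidick\'y, O.~Pikhurko, B.~Udvari, and J.~Volec.
Minimum number of monotone subsequences of length 4 in permutations.
{\em Combinatorics, Probability and Computing}, 24(4):658--679, 2015.

\bibitem{BHM}
A.~Burstein, P.~H\"ast\"o, and T.~Mansour.
Packing patterns into words.
{\em Electronic Journal of Combinatorics}, 9(2):R20, 2003.

\bibitem{ES}
P.~Erd\H{o}s and G.~Szekeres.
A combinatorial problem in geometry.
{\em Compositio Mathematica}, 2:463--470, 1935.

\bibitem{Goodman}
A.~W. Goodman.
On sets of acquaintances and strangers at any party.
{\em American Mathematical Monthly}, 66(9):778--783, 1959.

\bibitem{Myers}
J.~S. Myers.
The minimum number of monotone subsequences.
{\em Electronic Journal of Combinatorics}, 9(2):R4, 2002.

\bibitem{Razborov}
A.~A. Razborov.
Flag algebras.
{\em Journal of Symbolic Logic}, 72(4):1239--1282, 2007.

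\bibitem{Yuster}
R.~Yuster.
On the minimum density of monotone subwords.
{\em Electronic Journal of Combinatorics}, 32(1):P1.47, 2025. arXiv:2407.20641.

\end{thebibliography}

\end{document}
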